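\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsfonts, amsthm}
\title{Prescribing LEF growth up to a factor of two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\BB}{BB}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\St}{St}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Free}{\mathbf{F}}

\begin{document}

\maketitle

\begin{abstract}
We prove that every nondecreasing function between $\exp(n)$ and $\exp(\exp(\exp(n)))$ is the LEF growth function of a finitely generated residually finite group, up to rescaling the argument and a multiplicative factor of $2$. No smoothness is assumed. The triple exponential is the exact threshold for such a statement, and the multiplicative error cannot be dispensed with. Beyond the threshold we realize a large class of functions defined by counter machines. This characterizes the LEF growth functions $F$ which are equivalent to $2^F$, and identifies the largest LEF growth function. For full residual finiteness growth our realization theorem holds with no upper restriction.
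\end{abstract}

\section{Introduction}

Let $\Gamma$ be a group generated by a finite set $S$, and let $B_S(n)$ be the ball of radius $n$ in the word metric. A \emph{local embedding} of $B_S(n)$ into a group $Q$ is an injection $\pi$ with $\pi(gh)=\pi(g)\pi(h)$ whenever $g$, $h$ and $gh$ lie in the ball. One calls $\Gamma$ \emph{LEF} if each ball has a local embedding into a finite group. The least order of such a group is the \emph{LEF growth} $\LL_\Gamma^S(n)$, an invariant due to Arzhantseva and Cherix \cite{ArzChe} and to Bou-Rabee and Studenmund \cite{BoRaStud}. If $\pi$ is required to be the restriction of a homomorphism $\Gamma\to Q$, one obtains the \emph{full residual finiteness growth} $\RR_\Gamma^S(n)\geq \LL_\Gamma^S(n)$ of \cite{BoRaMcR}. This paper concerns the inverse problem for these two functions.

\subsection*{Statement of results}

Write $f_1\preceq f_2$ if there is $C\in\NN$ with $f_1(n)\leq f_2(Cn)$ for all large $n$, and $f_1\approx f_2$ if $f_1\preceq f_2\preceq f_1$. The $\approx$-classes of $\LL_\Gamma^S$ and $\RR_\Gamma^S$ do not depend on $S$, which we often omit.

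Bradford \cite{BradExt} realized $f(n)!$ as a LEF growth function whenever $f$ is strictly increasing, $f(0)=1$, and consecutive increments of $f$ differ by a factor of at most $2$. These functions lie between $n!$ and $\exp(\exp(n))$. We enlarge the range at both ends and remove the regularity hypothesis.

\begin{thm}\label{MainThm}
Let $F:\NN\to\NN$ be nondecreasing, with $\exp(n)\preceq F(n)\preceq\exp(\exp(\exp(n)))$. There is a $4$-generated residually finite group $\Gamma$ such that
\[ F\preceq\LL_\Gamma\preceq\RR_\Gamma\preceq 2F. \]
In particular, if $2F\preceq F$ then $\LL_\Gamma\approx\RR_\Gamma\approx F$.
\end{thm}

The condition $2F\preceq F$ holds for all the functions $f(n)!$ above, and for the following ones.

\begin{coroll}
For all $\alpha>0$ and $\beta\in(0,1]$, each of $\exp(n(\log\log n)^\alpha)$, $\exp(\exp(n^\alpha))$ and $\exp(\exp(\exp(n^\beta)))$ is equivalent to the LEF growth function of a finitely generated group.
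\end{coroll}

The upper limit in Theorem \ref{MainThm} is best possible, and some multiplicative error is unavoidable.

\begin{thm}\label{SharpThm}
\begin{itemize}
\item[(i)] Let $H$ be nondecreasing, with $H(n)\succeq\exp(n)$ and $H(n)\npreceq\exp(\exp(\exp(n)))$. There is a function $F\preceq H$, satisfying $F(n+1)\geq2F(n)>0$ for all $n$, such that no finitely generated group $\Gamma$ and constant $C$ satisfy $F/C\preceq\LL_\Gamma\preceq CF$.
\item[(ii)] There is a nondecreasing function $F$ with $\exp(n)\preceq F(n)\preceq\exp(n^2)$ such that no finitely generated group $\Gamma$ satisfies $\LL_\Gamma\approx F$.
\end{itemize}
\end{thm}

Full residual finiteness growth has no such threshold.

\begin{thm}\label{RFThm}
For every nondecreasing $F:\NN\to\NN$ with $F(n)\succeq\exp(n)$ there is a $4$-generated residually finite group $\Gamma$ with $F\preceq\RR_\Gamma\preceq2F$.
\end{thm}

Past the threshold, one must take account of how concisely the values of a function can be described. Call a nondecreasing function $\Theta$ \emph{timed} if there are constants $C,\nu$ such that, for all large $n$, some machine with $\nu$ counters and at most $2^{Cn}$ states halts after between $\Theta(n)$ and $\Theta(Cn)$ steps (see Section \ref{FastSect}). The machine need not depend computably on $n$. Let $\BB(\mu)$ be the ``busy beaver'' function: the longest running time of a halting two-counter machine with at most $\mu$ states.

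\begin{thm}\label{FastThm}
\begin{itemize}
\item[(i)] If $\Theta$ is timed, $\Theta(n)\succeq\exp(n)$ and $\Theta^2\preceq\Theta$, then some $4$-generated residually finite group $\Gamma$ has $\LL_\Gamma\approx\RR_\Gamma\approx2^\Theta$.
\item[(ii)] A nondecreasing function $F:\NN\to\NN$ with $2^F\preceq F$ is equivalent to a LEF growth function if and only if it is timed.
\item[(iii)] Every finitely generated LEF group satisfies $\LL_\Gamma(n)\preceq\BB(2^n)$, and there is one with $\LL_\Gamma(n)\approx\BB(2^n)$.
\end{itemize}
\end{thm}

For instance, machines which perform repeated doubling show that every iterated exponential is a LEF growth function, as is the tower of height $n$.

These results do not settle the whole inverse problem. Above the triple exponential we have a necessary and sufficient condition only in case (ii). We do not decide whether LEF growth can be superpolynomial and subexponential; compare the question for $\RR_\Gamma$ in \cite{BradRF}. Nor do we know whether the factor $2$ can be lowered to $1+\epsilon$.

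\subsection*{Background and methods}

The LEF growth types $n^d$, $\exp(n^d)$ and $\exp(\exp(n))$ were found in \cite{BradLEF}. That paper also shows that the LEF growth of $d$-generated groups has a universal upper bound, which cannot be computable when $d\geq2$. Bradford and Dona \cite{BradDona} obtained uncountably many growth types. For $\RR_\Gamma$, the closest predecessor of Theorem \ref{RFThm} is \cite{BradRF}, which realizes the functions satisfying $F(n)^n\leq F(Cn)$. For the different invariant in which one element at a time must survive in a finite quotient, Darbinyan \cite{Darb} realizes every nondecreasing function above $\exp(\epsilon n\log n)$, up to multiplicative constants.

Our groups are diagonal products of finite groups which locally satisfy the relations of a lamplighter group. Constructions of this kind go back to B.H. Neumann \cite{Neum}. Ours is closest to those of Brieussel and Zheng \cite{BriZhe} and of \cite{BoRaSew,BradRF}, from which we take the idea of isolating one factor by a commutator of distant lamps. From \cite{BradExt} we take the idea of bounding LEF growth below using subgroups with short relators. Shortening relators by repeated powering is standard; see \cite{GKKL}. Our central factors are finite versions of groups of P. Hall \cite{Hall}. The encoding of machines follows Gurevich \cite{Gur}; see also \cite{Slob,KMS}.

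The main task is to make the upper and lower bounds agree. We construct numbers $q_k$ with
\[ \RR_\Gamma^S(16^k)\leq q_k\leq\LL_\Gamma^S(C\cdot16^k). \]
The ball on the right contains a presentation of a finite normal subgroup $P$ of $\Gamma$, and records the action of $S$ on $P$. Hence any group receiving that ball involves the whole image of $\Gamma$ in $\Aut(P)$. We arrange for this image, together with some central involutions, to separate the ball on the left. The order of $P$ provides coarse control of $q_k$, and each central involution then doubles it.

Section \ref{PrelimSect} collects preliminaries. Section \ref{DiagSect} establishes the displayed inequality, and Section \ref{SeedSect} supplies the finite groups to which it is applied. Theorems \ref{MainThm} and \ref{RFThm} are proved in Section \ref{SpectrumSect}, and Theorems \ref{SharpThm} and \ref{FastThm} in Section \ref{FastSect}.

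\subsection*{Basic notation and terminology}

We put $g^h=h^{-1}gh$ and $[g,h]=g^{-1}h^{-1}gh$. From now on logarithms are to base $2$. Implied constants are absolute unless stated otherwise. A polynomial $f\in\FF_2[x]$ is \emph{reciprocal} if $f(x)=x^{\deg f}f(1/x)$.

\section{Preliminaries}\label{PrelimSect}

\subsection{Local embeddings and diagonal products}

If $\pi:B_S(r)\to Q$ is a local embedding and $y_1,\ldots,y_l\in B_S(r/l)$, then $\pi(y_1^{\pm1}\cdots y_l^{\pm1})=\pi(y_1)^{\pm1}\cdots\pi(y_l)^{\pm1}$, by induction on $l$. So short relations among short elements pass to $Q$. We use this without further comment.

Fix $S=\{t,a,b,c\}$ and let $\Free$ be the free group on $S$. For $s\in\{a,b,c\}$ put $s_i=s^{t^i}$. Let $\Lambda=(\ZZ/2)^3\wr\ZZ$ be the quotient of $\Free$ in which all the $s_i$ are commuting involutions. The image in $\Lambda$ of a word $w$ has a unique expression
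\[ a^{p_a}b^{p_b}c^{p_c}t^e,\qquad p_s\in\FF_2[x^{\pm1}],\ e\in\ZZ, \]
where $s^p$ is the product of the $s_i$ over the monomials $x^i$ of $p$.

Let $f\in\FF_2[x]$ with $f(0)=1$. A normal subgroup $M$ of $\Free$ or $\Lambda$ \emph{detects} $f$ if $f$ divides $p_a$, $p_b$ and $p_c$ for every $w\in M$. In that case $f$ also divides $x^e-1$, because $[a,w]\in M$. A homomorphism detects $f$ if its kernel does.

A \emph{factor} is a homomorphism $\phi$ from $\Free$ to a finite group. It is \emph{$r$-tame} if $\phi(s)^2=1$ and $\phi([s_i,s'_j])=1$ for all $s,s'\in\{a,b,c\}$ and $|i-j|\leq r$. The \emph{diagonal product} of a family of factors $\phi_j:\Free\to G_j$ is the image of $\Free$ in $\prod_jG_j$. It is residually finite and generated by $S$.

\begin{lem}\label{TameLem}
Suppose $M\vartriangleleft\Free$ detects a polynomial $f$ of degree greater than $r$. Then every $w\in M$ of length at most $r$ is killed by every $r$-tame factor.
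\end{lem}

\begin{proof}
In $\Free$, the word $w$ is a product of elements $s_i^{\pm1}$, whose subscripts differ by at most $r$, followed by $t^e$ with $|e|\leq r$. A nonzero multiple of $f$ has two exponents differing by more than $r$. Hence $e=0$ and $p_a=p_b=p_c=0$. So each $s_i$ occurs an even number of times in the product.
\end{proof}

\subsection{Group presentations}

For a unital ring $R$, the Steinberg group $\St_5(R)$ has generators $x_{ij}(r)$, for $r\in R$ and distinct $i,j\in\{1,\ldots,5\}$. Its relations are
\begin{gather*}
x_{ij}(r)x_{ij}(r')=x_{ij}(r+r'),\qquad [x_{ij}(r),x_{jk}(r')]=x_{ik}(rr')\quad(i\neq k),\\
[x_{ij}(r),x_{kl}(r')]=1\quad(j\neq k,\ i\neq l).
\end{gather*}
It maps onto the group $E_5(R)$ generated by the elementary matrices $E_{ij}(r)$. Given a homomorphism $\psi:\St_5(R)\to Q$, put $I_\psi=\{r:\psi(x_{ij}(r))=1\}$. The first two relations show that $I_\psi$ is independent of $(i,j)$, is a two-sided ideal, and has index at most $|Q|$.

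\begin{thm}\label{StThm}
\begin{itemize}
\item[(i)] (Krsti\'c--McCool \cite[Theorem 3]{KrMc}.) If $R$ is a finitely presented ring then $\St_5(R)$ is finitely presented.
\item[(ii)] (Steinberg; see \cite[\S9]{Miln}.) If $R$ is a finite field then $\St_5(R)\to\SL_5(R)$ is an isomorphism.
\end{itemize}
\end{thm}

Let $\mathcal A$ be a free associative $\FF_2$-algebra of finite rank. A \emph{chain} in $\mathcal A$ is a finite sequence which begins with $1$ and the free generators, and in which every later term is a sum or product of two earlier terms.

\begin{lem}\label{ChainLem}
There is $L=L(\mathcal A)$ with the following property. If $Y$ is a chain and the ideal $I$ is generated by terms of $Y$, then $\St_5(\mathcal A/I)$ has a presentation on $\{x_{ij}(y):y\in Y\}$ with relators of length at most $L$.
\end{lem}

\begin{proof}
By Theorem \ref{StThm} (i), $\St_5(\mathcal A)$ has a finite presentation on the $x_{ij}(y)$ with $y$ equal to $1$ or a free generator. Adjoin the remaining $x_{ij}(y)$ in turn, each as a product or commutator of two earlier generators. Finally add the relators $x_{12}(y)$ for $y\in Y\cap I$. By the remark on $I_\psi$ this kills all $x_{ij}(r)$ with $r\in I$, so the result is $\St_5(\mathcal A/I)$.
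\end{proof}

For $h\geq0$ let $\Phi_h=x^{2\cdot3^h}+x^{3^h}+1$, whose roots are the primitive $3^{h+1}$th roots of unity. It is irreducible over $\FF_2$, since $2$ is a primitive root modulo every power of $3$. So $R_h=\FF_2[x]/(\Phi_h)$ is a field of order $4^{3^h}\equiv-1\bmod5$. It has no nontrivial fifth root of unity, and $\SL_5(R_h)$ is simple. Let $Y_h$ be the image in $R_h$ of the chain
\[ 1,\ x,\ x^2,\ x^3,\ x^6,\ x^9,\ \ldots,\ x^{3^h},\ x^{2\cdot3^h},\ x^{2\cdot3^h}+x^{3^h},\ \Phi_h. \]
Then $|Y_h|\leq2h+5$, and Lemma \ref{ChainLem} and Theorem \ref{StThm} (ii) give the following.

\begin{coroll}\label{FieldCoroll}
The group $\SL_5(R_h)$ has a presentation on $\{E_{ij}(y):y\in Y_h\}$ whose relators have length bounded independently of $h$.
\end{coroll}

\section{Diagonal products with controlled LEF growth}\label{DiagSect}

\subsection{Wreath factors}

Let $K=\SL_5(\FF_2)$ and $E_{ij}=E_{ij}(1)\in K$.

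\begin{defn}
A \emph{seed} $(\Delta,T,\theta)$ consists of a finite group $\Delta\geq K$, a generating set $T$ of $\Delta$ containing all the $E_{ij}$, and a homomorphism $\theta:\Lambda\to\Aut(\Delta)$, such that:
\begin{itemize}
\item[(S1)] Each $y\in T$ satisfies $y^2=1$ and equals $[y',\kappa]$ for some $y'\in T$ and $\kappa\in K$.
\end{itemize}
The seed is \emph{faithful} if in addition:
\begin{itemize}
\item[(S2)] The centralizer of $\Delta$ in $\Delta\rtimes\theta(\Lambda)$ is trivial, and every nontrivial $\theta(\Lambda)$-invariant normal subgroup of $\Delta$ contains a nontrivial element of $T$.
\end{itemize}
A faithful seed is \emph{$L$-rigid} if in addition:
\begin{itemize}
\item[(S3)] $\Delta$ has a presentation on $T$ with relators of length at most $L$, and there is a generating set $T_0\subseteq T$ with $y^{\theta(s)}\in B_T(2)$ for all $y\in T_0$ and $s\in S$.
\end{itemize}
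\end{defn}

Let $k\geq4$ and $m=m_k=16^k$. An \emph{offset of level $k$} is an odd multiple of $2^{2k+1}$ in the interval $(0,m/16)$. There are $2^{2k-6}$ of them, and an offset determines its level. Fix a seed, an offset $\rho$ of level $k$, and an $\FF_2$-space $V$ with basis $v_1,\ldots,v_l$ such that
\begin{equation}\label{VEqn}
|T|\leq|V|\leq2^{m/16}.
\end{equation}
Let $W=\Delta^V\rtimes(V\times\theta(\Lambda))$, where $V$ translates the coordinates and $\theta(\Lambda)$ acts diagonally. Put
\[ \mathcal W=\{\varphi:\ZZ\to W\ :\ \varphi(i+m)=\varphi(i)^{\theta(t)}\text{ for all }i\}\cong W^m, \]
and let $t$ act by $\varphi^t(i)=\varphi(i+1)$. Viewing $\theta(t)$ as a constant function, $t^m\theta(t)^{-1}$ is central in $\mathcal W\rtimes\langle t\rangle$. Let $G$ be the quotient by this element. Let $N\vartriangleleft G$ consist of the functions with values in $\Delta^V$. Then
\begin{equation}\label{OrderEqn}
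|N|=|\Delta|^{m|V|},\qquad |G|=m\,|N|\,|V|^m\,|\theta(\Lambda)|^m.
\end{equation}
For $0\leq i<m$ and $v\in V$, let $\iota_{i,v}:\Delta\to N$ be the inclusion of the $v$-coordinate of $\varphi(i)$, and write $\iota=\iota_{0,0}$. Thus $N$ is the direct product of the $\iota_{i,v}(\Delta)$. An element of $G$ centralizing $N$ preserves each of these, so it is a function with values in $\Delta^V\rtimes\theta(\Lambda)$. For a faithful seed it follows that the centralizer of $N$ in $G$ is trivial.

Choose $\alpha\in\Delta^V$ with $\alpha(V)=T$ and $\alpha(0)=E_{13}$. Let $\beta\in\Delta^V$ have $\beta(0)=E_{32}$ and be trivial elsewhere. The \emph{wreath factor} $\phi:\Free\to G$ sends $t$ to $t$, and sends $a,b,c$ to the elements of $\mathcal W$ given on $[0,m)$ by
\begin{gather*}
a(0)=\theta(a),\qquad b(0)=\theta(b),\qquad c(0)=\theta(c),\\
a(m/4)=\alpha,\qquad b(m/2+\rho)=\beta,\qquad c(3m/4+i)=v_i\quad(1\leq i\leq l),
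\end{gather*}
with all other values trivial. The value of $\phi(s_j)$ at $i$ is $s(i+j)$.

\begin{lem}\label{WreathLem}
\begin{itemize}
\item[(i)] $\phi$ is $(m/8)$-tame.
\item[(ii)] $\phi([a,b_j])=1$ unless $j\equiv-m/4\pmod m$ or $j\equiv\rho\pmod{m/4}$. In particular $\phi([a,b_j])=1$ for odd $j$.
\item[(iii)] $\phi([a_{m/4},b_{m/2+\rho}])=\iota(E_{12})$.
\item[(iv)] If $\theta$ detects $g$ then $\phi$ detects $g^m$.
\end{itemize}
\end{lem}

\begin{proof}
All values of $a,b,c$ have trivial square. Their supports lie in the clusters $\{0\}$, $\{m/4\}$, $\{m/2+\rho\}$, $(3m/4,3m/4+l]$ and their translates by $m\ZZ$. Values within one cluster commute, and distinct clusters are more than $m/8$ apart. This gives (i).

If $[a(i),b(i+j)]\neq1$ then, modulo $m$, we have $i\in\{0,m/4\}$ and $i+j\in\{0,m/2+\rho\}$. The case $i\equiv i+j\equiv0$ is excluded, since the lamps of $\Lambda$ commute. This gives (ii). The supports of $a_{m/4}$ and $b_{m/2+\rho}$ meet only in $m\ZZ$, and $[E_{13},E_{32}]=E_{12}$, which gives (iii).

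For (iv) let $\phi(w)=1$, so that $m\mid e$. Write $p_s=\sum_{r=0}^{m-1}x^rp_{s,r}(x^m)$. Evaluating $\phi(w)\in\mathcal W$ at $-r$ and projecting $W\to\theta(\Lambda)$ yields
\[ \theta(a^{p_{a,r}}b^{p_{b,r}}c^{p_{c,r}}t^{e/m})=1. \]
So $g$ divides every $p_{s,r}$, and $g(x^m)=g^m$ divides $p_s$.
\end{proof}

\subsection{Central factors}

Let $n\geq1$ and let $f$ be reciprocal with $\deg f>2n$. The ring $\mathcal O=\FF_2[x]/(f)$ has an automorphism $p\mapsto\bar p$ inverting $x$. The elements $x^{-n},\ldots,x^n$ of $\mathcal O$ are linearly independent. Choose a linear form $\ell$ with $\ell(x^n)=1$ and $\ell(x^i)=0$ for $-n\leq i<n$. Make $\mathcal O\times\mathcal O\times\FF_2$ a group by
\[ (p,r,\epsilon)(p',r',\epsilon')=(p+p',\,r+r',\,\epsilon+\epsilon'+\ell(\bar pr')), \]
and form the semidirect product with the finite group generated by the automorphism $t:(p,r,\epsilon)\mapsto(xp,xr,\epsilon)$. The \emph{central factor} $\chi=\chi_{f,n}$ is given by $t\mapsto t$, $a\mapsto(1,0,0)$, $b\mapsto(0,1,0)$ and $c\mapsto1$.

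The involution $z=(0,0,1)$ is central. The $\chi(a_i)$ are commuting involutions, as are the $\chi(b_i)$, and
\begin{equation}\label{CentralEqn}
\chi([a_i,b_j])=z^{\ell(x^{j-i})}.
\end{equation}
Hence $\chi$ is $(n-1)$-tame. Moreover $\chi(M)\leq\langle z\rangle$ for every $M\vartriangleleft\Free$ which detects $f$.

\subsection{Matching upper and lower bounds}

\begin{lem}\label{ShortLem}
There is an absolute constant $C_0$ with the following property. Let $\Gamma$ be the diagonal product of some central factors and some wreath factors with distinct offsets. For a wreath factor of level $k$, regard its subgroup $N$ as a subgroup of the product of all the target groups. Then $N\leq\Gamma$, and every $\iota_{i,v}(T)$ lies in $B_S(C_0m_k)$.
\end{lem}

\begin{proof}
Let $m=m_k$ and let $\rho$ be the offset. For $v=\sum_{i\in I}v_i$ put $c[v]=\prod_{i\in I}c_{3m/4+i}$, with the product in increasing order. This word has reduced length at most $3m$, and its value at $0$ is $v$. So conjugation by $a_{m/4}^{c[v]}$ acts on $\iota(\Delta)$ as conjugation by $\alpha(v)$. Consequently, for each $y\in T\cup K$ some word $\lambda_y$ of length $O(m)$ acts on $\iota(\Delta)$ as conjugation by $y$.

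The word $\gamma=[a_{m/4},b_{m/2+\rho}]$ is conjugate to $[a,b_j]$, where $j=m/4+\rho$ has $2$-adic valuation $2k+1$. For a wreath factor of level $k'$ and offset $\rho'$, the exceptional integers in Lemma \ref{WreathLem} (ii) have valuation $4k'-2$ or $2k'+1$. So $j$ is exceptional only if $k'=k$ and $\rho'=\rho$. By Lemma \ref{WreathLem} (iii) and (\ref{CentralEqn}), the image of $\gamma$ in $\Gamma$ is therefore $\iota(E_{12})$ times a central element of the product.

It follows that $[\gamma,\lambda_\kappa]=\iota([E_{12},\kappa])$ for $\kappa\in K$. The commutators $[E_{12},\kappa]$ generate a nontrivial normal subgroup of the fixed simple group $K$, so $\iota(K)\subseteq B_S(O(m))$. For $y=[y',\kappa]\in T$ we now have $\iota(y)=[\lambda_{y'},\iota(\kappa)]$. Finally $\iota_{i,v}(y)$ is the conjugate of $\iota(y)$ by $c[v]t^{-i}$.
\end{proof}

\begin{coroll}\label{IndexCoroll}
Consider finitely many wreath factors with distinct offsets. Adding a wreath factor with a new offset multiplies the order of their diagonal product by at least $|N|$ and at most $|G|$.
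\end{coroll}

\begin{proof}
The kernel of the projection from the new diagonal product to the old one lies between $N$ and $G$.
\end{proof}

\begin{defn}
A family of factors, divided into finite levels $k\geq k_0$, is \emph{admissible} if for some integer $u_0\geq1$ the following hold for all $k\geq k_0$.
\begin{itemize}
\item[(A1)] Level $k$ consists of wreath factors with distinct offsets of level $k$, and of central factors.
\item[(A2)] The intersection $M_k$ of the kernels of the wreath factors of level at most $k$ detects a reciprocal polynomial $f_k$ with $\deg f_k\geq8u_0m_k$.
\item[(A3)] The central factors of level $k$ are the $\chi_{f_k,n}$, for $n$ in a set of odd integers from $(2u_0m_k,4u_0m_k)$.
\end{itemize}
Let $J_k$ be the set of indices $n$ used at levels up to $k$, and put $q_k=|\Free:M_k|\cdot2^{|J_k|}$.
\end{defn}

The intervals in (A3) are disjoint, so each index belongs to just one central factor.

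\begin{thm}\label{ExactThm}
Let $\Gamma$ be the diagonal product of an admissible family. There is a constant $C$ such that for all $k\geq k_0$:
\begin{itemize}
\item[(i)] $\RR_\Gamma^S(m_k)\leq q_k$;
\item[(ii)] if all the seeds are faithful, then $\RR_\Gamma^S(Cm_k)\geq q_k$;
\item[(iii)] if all the seeds are $L$-rigid for a common $L$, then $\LL_\Gamma^S(Cm_k)\geq q_k$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\Gamma_k$ be the diagonal product of the factors of level at most $k$. Each central factor among them maps $M_k$ into a group of order $2$, so $|\Gamma_k|\leq q_k$. Every later factor is $2m_k$-tame. By Lemma \ref{TameLem}, a word of length at most $2m_k$ which is trivial in $\Gamma_k$ is trivial in $\Gamma$. This proves (i).

Let $P\vartriangleleft\Gamma$ be the direct product of the groups $N$ of level at most $k$. It is generated by the union $\hat T$ of the sets $\iota_{i,v}(T)$, and $\hat T\subseteq B_S(C_0m_k)$. Let $C$ be large and let $\pi:B_S(Cm_k)\to Q$ be a local embedding into a finite group. In case (ii), assume that $\pi$ is the restriction of a homomorphism. Let $\bar\pi:\Free\to Q$ be the homomorphism agreeing with $\pi$ on $S$. We claim there is a homomorphism $\psi:P\to Q$ which agrees with $\pi$ on $\hat T$ and satisfies
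\begin{equation}\label{EquivEqn}
\psi(y^w)=\psi(y)^{\bar\pi(w)}\qquad(y\in P,\ w\in\Free).
\end{equation}
In case (ii) this is clear. In case (iii), $P$ is presented on $\hat T$ by the relators from (S3) and commutators between different direct factors, so $\psi$ exists. For $y\in T_0$ and $s\in S$, the conjugate $\iota_{i,v}(y)^s$ equals $\iota_{i',v'}(y')$, where $y'$ is $y$, or $y^{\theta(s)}$, or the conjugate of $y$ by an element of $T$. It is thus a product of at most three elements of $\hat T$. These relations pass to $Q$. So (\ref{EquivEqn}) holds on generating sets of $P$ and $\Free$, and hence in general.

Next, $\psi$ is injective. By (\ref{EquivEqn}) its kernel is normal in $\Gamma$. Suppose the kernel is nontrivial. Since $P$ is a direct product of centreless groups $\iota_{i,v}(\Delta)$, the kernel meets one of them nontrivially, and after conjugation we may take this to be $\iota(\Delta)$. The elements $a,b,c,t^m$ act on $\iota(\Delta)$ as $\theta(a),\theta(b),\theta(c),\theta(t)$, where $m$ is the period of that factor. By (S2) the kernel contains a nontrivial element of $\hat T$, contradicting the injectivity of $\pi$.

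By (\ref{EquivEqn}), $\ker\bar\pi$ now centralizes $P$. Each $N$ has trivial centralizer in its group $G$, so $\ker\bar\pi\leq M_k$. Therefore
\[ |Q|\geq|\Free:M_k|\cdot|\bar\pi(M_k)|. \]

For $I\subseteq J_k$ put $w_I=[a,\prod_{n\in I}b_n]$, with the product in increasing order. These words have length $O(u_0m_k)$, and lie in $M_k$ by Lemma \ref{WreathLem} (ii). If $I\neq I'$, let $n$ be the largest element of their symmetric difference. By (\ref{CentralEqn}), the central factor with index $n$ distinguishes $w_I$ from $w_{I'}$. Thus the $w_I$ are distinct in $\Gamma$, and hence in $Q$. So $|\bar\pi(M_k)|\geq2^{|J_k|}$ and $|Q|\geq q_k$.
\end{proof}

\section{Seeds from elementary matrices}\label{SeedSect}

In this section and the next, \emph{rigid} means $L$-rigid for a sufficiently large absolute constant $L$. Our first seeds have nearly any prescribed order.

\begin{propn}\label{BulkProp}
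For every real $u\geq50$ there is a rigid seed with $\theta$ trivial, $u-50<\log|\Delta|\leq u$ and $|T|=O((\log u)^2)$. If the seed is only required to be faithful, one can take $|T|\leq40$.
\end{propn}

\begin{proof}
The order formula gives $24e-1<\log|\SL_5(\FF_{2^e})|<24e$. So the numbers $\ell_h=\log|\SL_5(R_h)|$ satisfy $\ell_0<48$ and $\ell_{h+1}<4\ell_h$. Starting from $u$, repeatedly subtract the largest $\ell_h$ which leaves a nonnegative remainder. Each $h$ is used at most three times, and only if $h\leq\log u$. We obtain $R=R_{h_1}\times\cdots\times R_{h_r}$ such that $\Delta=\SL_5(R)$ has the required order.

Let $Y\subseteq R$ be the union of the sets $Y_{h_i}$, each placed in its own factor, and the partial sums $1_1+\cdots+1_i$ of the identity elements of the factors. Put $T=\{E_{ij}(y):y\in Y\}$, which has $O((\log u)^2)$ elements. Condition (S1) follows from $E_{ij}(y)=[E_{ik}(y),E_{kj}]$. Condition (S2) holds because $\Delta$ is a product of nonabelian simple groups, each generated by elements of $T$. For (S3), combine the presentations of Corollary \ref{FieldCoroll} with commutators between different factors and relators of length three defining the generators for the partial sums.

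For the last assertion take $\Delta=\SL_5(\FF_{2^e})$ with $e$ odd and maximal subject to $\log|\Delta|\leq u$. This group is simple. Take $Y=\{1,\xi\}$, where $\xi$ generates the field.
\end{proof}

Our second seeds provide (A2). Their key feature is that, when $d\geq h$, the degree of the polynomial detected is at least a constant multiple of $|T|\log|\Delta|$. This is what allows Theorem \ref{MainThm} to reach down to $\exp(n)$.

\begin{propn}\label{DetectProp}
Let $h\geq0$ and let $d\geq4$ be a power of $4$. There is a rigid seed such that $\theta$ detects $\Phi_h(x^{d(d+1)})$ and
\[ |T|=O(h+d),\qquad\log|\Delta|=O(3^hd),\qquad\log|\theta(\Lambda)|=O(3^hd^2). \]
If the seed is only required to be faithful, one can take $|T|=O(d)$.
\end{propn}

\begin{proof}
Let $R=R_h$ and let $\zeta$ be the image of $x$. Let $U$ be the $R$-space whose basis $\mathcal B$ consists of vectors $\mathbf e_i$, for $i\in\ZZ/d$, and $\mathbf e_{s,i}$, for $s\in\{a,b,c\}$ and $i\in\ZZ/(d+1)$. Define elements of $\GL(U)$, acting on the right, by
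\[ \theta(t):\ \mathbf e_i\mapsto\zeta\mathbf e_{i+1},\ \ \mathbf e_{s,i}\mapsto\mathbf e_{s,i+1};\qquad\theta(s):\ \mathbf e_{s,0}\mapsto\mathbf e_{s,0}+\mathbf e_0, \]
where $\theta(s)$ fixes the other basis vectors. Then $\theta(s_n)$ adds $\zeta^n\mathbf e_n$ to $\mathbf e_{s,n}$ and fixes the other basis vectors. These are commuting involutions, so $\theta$ is a homomorphism on $\Lambda$.

Put $D=d(d+1)$ and suppose $\theta(a^{p_a}b^{p_b}c^{p_c}t^e)=1$. The diagonal blocks show that $\theta(t)^e=1$. The pair $(n\bmod d,\ n\bmod(d+1))$ determines $n$ modulo $D$. Writing $p_s=\sum_{r=0}^{D-1}x^rp_{s,r}(x^D)$, the off-diagonal entries therefore give $p_{s,r}(\zeta^D)=0$ for all $s,r$. As $3\nmid D$, the minimal polynomial of $\zeta^D$ is $\Phi_h$. Hence $\Phi_h(x^D)$ divides each $p_s$.

Let $\Delta=U^5\rtimes\SL_5(R)$, where $U^5=R^5\otimes_RU$. Let $\GL(U)$ act on $\Delta$ through the second tensor factor, centralizing $\SL_5(R)$. Write $X_i(\mathbf u)\in U^5$ for the vector $\mathbf u$ placed in coordinate $i$. Let $T_0$ consist of the $E_{ij}(y)$ with $y\in Y_h$ and the $X_i(\mathbf u)$ with $\mathbf u\in\mathcal B$. Form $T$ by adding the elements $X_i(\zeta\mathbf e_j)$ and $X_i(\mathbf e_0+\cdots+\mathbf e_j)$, for $0\leq j<d$. The three size estimates and the condition on $T_0$ in (S3) are immediate. So is (S1), since $X_i(\mathbf u)=[X_j(\mathbf u),E_{ij}]$.

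\emph{Proof of (S2).} An element of $\SL_5(R)\times\GL(U)$ acting trivially on $R^5\otimes U$ is a pair of mutually inverse scalars. These are fifth roots of unity, hence trivial. So $U^5$ is its own centralizer in $\Delta\rtimes\GL(U)$. As $\SL_5(R)$ fixes no nonzero element of $U^5$, the centralizer of $\Delta$ is trivial. In particular $\GL(U)$ embeds in $\Aut(\Delta)$.

A nontrivial invariant normal subgroup of $\Delta$ meets $U^5$ nontrivially. The group $\SL_5(R)$ generates the full matrix ring over $R$ as a ring. So the intersection is $(U')^5$, for a nonzero $\theta(\Lambda)$-invariant subspace $U'$. If a vector of $U'$ involves $\mathbf e_{s,n}$, then applying $\theta(s_n)-1$ gives a nonzero multiple of $\mathbf e_n$. Thus $U'$ always meets the span of the $\mathbf e_i$ nontrivially. On that span $\zeta^{-1}\theta(t)$ is a cyclic permutation of $2$-power order, so it fixes a nonzero vector in every nonzero invariant subspace. Hence $\mathbf e_0+\cdots+\mathbf e_{d-1}\in U'$, which proves (S2).

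So far nothing changes if $Y_h$ is replaced by $\{1,\zeta\}$. This proves the last assertion of the proposition.

\emph{Proof of (S3).} Let $\tilde\Delta$ be presented on $T$ by all relations of length at most $L$ which hold in $\Delta$. We show that $|\tilde\Delta|\leq|\Delta|$ when $L$ is a large absolute constant. By Corollary \ref{FieldCoroll}, the $E_{ij}(y)$ generate a copy of $\SL_5(R)$ in $\tilde\Delta$. Short relations express the elements of $T\setminus T_0$ successively in terms of $T_0$.

Let $\varepsilon_1,\ldots,\varepsilon_5$ be the standard columns. The stabilizer of $\varepsilon_1$ in $\SL_5(R)$ is generated by the $E_{ij}(1)$ and $E_{ij}(\zeta)$ with $j\neq1$, and these commute with $X_1(\mathbf u)$ in $\tilde\Delta$. So for $\mathbf u\in\mathcal B$ there is a well-defined map $\xi_{\mathbf u}:R^5\to\tilde\Delta$ with $\xi_{\mathbf u}(0)=1$ and $\xi_{\mathbf u}(g\varepsilon_1)=gX_1(\mathbf u)g^{-1}$. Its values have trivial square, and $\xi_{\mathbf u}(\varepsilon_i)=X_i(\mathbf u)$ is a relation of bounded length. The relations
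\begin{equation}\label{AddEqn}
\xi_{\mathbf u}(v)\xi_{\mathbf u}(v')=\xi_{\mathbf u}(v+v'),\qquad[\xi_{\mathbf u'}(v),\xi_{\mathbf u}(v')]=1
\end{equation}
also have bounded length when $(v,v')=(\varepsilon_1,\varepsilon_2)$. By conjugation they hold for all linearly independent pairs.

If $v,v'$ are nonzero and dependent, choose $v''$ outside their span. Then $\xi_{\mathbf u}(v')=\xi_{\mathbf u}(v'+v'')\xi_{\mathbf u}(v'')$, and both terms commute with $\xi_{\mathbf u'}(v)$. Moreover
\[ \xi_{\mathbf u}(v)\xi_{\mathbf u}(v')=\xi_{\mathbf u}(v+v'+v'')\xi_{\mathbf u}(v'')=\xi_{\mathbf u}(v+v'). \]
So (\ref{AddEqn}) always holds. The images of the $\xi_{\mathbf u}$ therefore generate a normal subgroup of order at most $|U^5|$ and index at most $|\SL_5(R)|$.
\end{proof}

\section{Realizing prescribed functions}\label{SpectrumSect}

We first turn the seeds into two kinds of wreath factor. Both are available at level $k$, with $m=m_k$ and any offset, provided that $|V|\leq2^{m/16}$.

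\emph{Detecting factors.} For $h\geq0$ let $d$ be the least power of $4$ with $d\geq\max(h,4)$, and put $g_h=\Phi_h(x^{d(d+1)})$. These polynomials are reciprocal, with $\deg g_0=40$ and $\deg g_{h+1}\leq48\deg g_h$. They are pairwise coprime, because the order of any root of $g_h$ has $3$-part exactly $3^{h+1}$. Use the seed of Proposition \ref{DetectProp}, with $|T|\leq|V|<2|T|$. By Lemma \ref{WreathLem} (iv) and (\ref{OrderEqn}), the resulting factor detects $g_h^m$ and satisfies
\begin{equation}\label{DetectEqn}
|V|=O(h+1),\qquad\log|G|\leq C_1m\deg g_h,
\end{equation}
for an absolute constant $C_1\geq1$.

\emph{Padding factors.} Let $C'$ be the implied constant in Proposition \ref{BulkProp}. Given a large real $u$, choose $V$ with $C'(\log u)^2\leq|V|<2C'(\log u)^2$, and apply that proposition to $u/|V|-1$. By (\ref{OrderEqn}), $\log|G|\leq m|V|(\log|\Delta|+1)$. With $C_2=102C'$ we obtain
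\begin{equation}\label{PadEqn}
\log|G|\leq mu,\qquad\log|N|\geq m(u-51|V|)\geq m\big(u-C_2(\log u)^2\big).
\end{equation}
Fix an integer $u_0>51\cdot64$ such that, for all $u\geq u_0$, we have $C_2(\log u)^2\leq u/2$. Then $u/|V|-1\geq50$, so the construction applies for all such $u$.

\begin{proof}[Proof of Theorem \ref{MainThm}]
Put $A=96C_1(8u_0+1)$, and define a nondecreasing function $F^*$ by
\[ \log F^*(n)=\min\Big\{\max\{\log(2F(n)),\,An\},\ 2^{2^{n/100}}\Big\}. \]
The two hypotheses on $F$ imply that $F^*\approx2F$. For large $n$ we have $An\leq\log F^*(n)\leq2^{2^{n/100}}$. Fix a large $k_0$. We construct, level by level, an admissible family with rigid seeds such that
\begin{equation}\label{TargetEqn}
F^*(m_k)/2<q_k\leq F^*(m_k)\qquad(k\geq k_0).
\end{equation}
Since $m_{k+1}=16m_k$, Theorem \ref{ExactThm} will then give $F^*/2\preceq\LL_\Gamma\preceq\RR_\Gamma\preceq F^*$, as required.

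Put $q_{k_0-1}=1$. Suppose the levels below $k$ have been built, and write $m=m_k$ and $\delta_k=\log(F^*(m)/q_{k-1})\geq0$. While level $k$ is being built, let $q$ be the order of the diagonal product of all wreath factors chosen so far, doubled once for each central factor chosen so far. Initially $q=q_{k-1}$, and at the end $q=q_k$.

\emph{Step 1: detection.} If $\delta_k<40C_1m$, do nothing and put $D_k=0$. Otherwise let $h=h_k$ be maximal with $C_1m\deg g_h\leq\delta_k$, add the detecting factor for $h$, and put $D_k=m\deg g_h$. Here $h\leq\log\delta_k\leq2^{m/100}$, so (\ref{VEqn}) holds. By (\ref{DetectEqn}) and Corollary \ref{IndexCoroll} we still have $q\leq F^*(m)$. In both cases
\[ \delta_k\leq48C_1(D_k+m_k). \]

Let $f_k$ be the least common multiple of the polynomials $g_{h_j}^{m_j}$ used at levels $j\leq k$. It is a product of powers of the $g_h$, so it is reciprocal, and it is detected by $M_k$. For each $h$, the sum of the $m_j$ with $h_j=h$ is at most twice its largest term. Since the $g_h$ are coprime, $\sum_{j\leq k}D_j\leq2\deg f_k$. Also $\delta_j\geq\log(q_j/q_{j-1})$ for $j<k$, by (\ref{TargetEqn}). Therefore
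\[ Am_k\leq\log F^*(m_k)\leq\sum_{j=k_0}^k\delta_j\leq96C_1(\deg f_k+m_k). \]
So $\deg f_k\geq8u_0m_k$, which is (A2).

\emph{Step 2: padding.} Let $u=m^{-1}\log(F^*(m)/q)\geq0$. As long as $u\geq u_0$, add the padding factor for $u$ with an unused offset, and recompute $u$. By (\ref{PadEqn}) and Corollary \ref{IndexCoroll}, the new value lies in $[0,C_2(\log u)^2]$. Throughout, $\log u\leq2^{m/100}$, so $|V|=O(2^{m/50})$ and (\ref{VEqn}) holds. After two rounds $u=O(m^2)$, and every round at least halves $u$. So there are $O(k)$ rounds, and the $2^{2k-6}$ offsets suffice when $k_0$ is large.

\emph{Step 3: central factors.} Now $0\leq u<u_0$. The interval in (A3) contains $u_0m$ odd integers. Add the central factors for $\lfloor mu\rfloor$ of them. This multiplies $q$ by $2^{\lfloor mu\rfloor}$ and establishes (\ref{TargetEqn}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{RFThm}]
The upper bound on $F$ was needed only to secure (\ref{VEqn}) and to limit the number of rounds in Step 2. Repeat the proof with $F^*(n)=\max\{2F(n),2^{An}\}$, using the faithful seeds of Section \ref{SeedSect}. For detecting factors take $d=4$ for all $h$. Then $|V|$ is bounded, and (\ref{DetectEqn}) holds after adjusting $C_1$. For padding factors take $|V|=64$, so that Step 2 ends after at most one round. Parts (i) and (ii) of Theorem \ref{ExactThm} complete the proof.
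\end{proof}

\section{Obstructions and faster functions}\label{FastSect}

\subsection{Functions which are not realized}

\begin{proof}[Proof of Theorem \ref{SharpThm}]
(i) Let $\mathcal V_i(n)$ be the set of finite values $\LL_\Gamma^{X}(in)$, as $(\Gamma,X)$ ranges over groups with a generating $i$-tuple. Such a value is determined by the set of words of length at most $3in$ which are trivial in $\Gamma$. Hence
\[ |\mathcal V_i(n)|\leq2^{(2i+1)^{3in}}. \]
By hypothesis, for every $A$ there are infinitely many $n$ with $\log H(n)>2^{2^{An}}$.

Put $n_0=e_0=0$. For $i\geq1$ we choose integers $n_i>i^2n_{i-1}$ and $e_i\in[e_{i-1},\frac12\log H(n_i)]$ such that
\begin{equation}\label{MissEqn}
\text{no }q\in\mathcal V_i(n_i)\text{ satisfies }e_i-i\leq\log q\leq e_i+i^2n_i+i.
\end{equation}
Each $q$ excludes at most $i^2n_i+2i+1$ values of $e_i$. The total excluded is thus at most doubly exponential in $n_i$, so a suitable large $n_i$ leaves a choice of $e_i$.

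Define $F(n)=2^{n+e_i}$ for $n_i\leq n<n_{i+1}$. Then $F(n+1)\geq2F(n)$. For large $n$ we have $F(n)\leq2^nH(n)^{1/2}$, so $F\preceq H$. Suppose that $F/C\preceq\LL_\Gamma^X\preceq CF$. For all large $i$, padding $X$ to an $i$-tuple with trivial elements, we get
\[ 2^{e_i}/i\leq F(n_i)/i\leq\LL_\Gamma^X(in_i)\leq iF(i^2n_i)=i\,2^{e_i+i^2n_i}. \]
This contradicts (\ref{MissEqn}).

(ii) Let $n_i=2^{2^i}$. On $[n_i,n_{i+1})$ let $F$ be constant, equal to a prime $p_i$ between $2^{n_{i+1}}$ and $2^{n_{i+1}+1}$. Then $2^n\leq F(n)\leq2^{n^2+1}$. If $\LL_\Gamma\approx F$ with constant $C$, then for large $i$,
\[ p_i=F(n_i)\leq\LL_\Gamma(Cn_i)\leq F(C^2n_i)=p_i. \]
So large balls of $\Gamma$ locally embed into cyclic groups, and $\Gamma$ is abelian. But then $\LL_\Gamma$ is polynomially bounded, a contradiction.
\end{proof}

\subsection{Counter machines}

A \emph{counter machine} has states $0,\ldots,\mu-1$ and $\nu$ counters, each holding a nonnegative integer. Every state $j$ either halts or carries one instruction of one of these forms:
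\begin{itemize}
\item[(a)] add $1$ to counter $i$ and go to state $j'$;
\item[(b)] if counter $i$ is positive, subtract $1$ and go to $j'$; otherwise go to $j''$.
\end{itemize}
The machine starts in state $0$ with all counters zero. We use two standard simulations, due to Minsky \cite{Mins}. A Turing machine can be simulated by a counter machine with at most exponential slowdown. A machine with $\nu$ counters and $\mu$ states can be simulated by a two-counter machine with $O_\nu(\mu)$ states, which runs at least as long.

\begin{propn}\label{MachineProp}
For each $\nu$ there is $C$ with the following property. If a machine with $\nu$ counters and $\mu$ states halts after $\omega\geq1$ steps, then there is a seed with $\theta$ trivial and
\[ |T|\leq C\mu,\qquad\log|\Delta|\leq C\mu\,\omega^{\nu+1},\qquad\LL_\Delta^T(C)\geq2^\omega. \]
\end{propn}

\begin{proof}
Constants in this proof may depend on $\nu$. Take letters $\mathsf u,\mathsf v,\mathsf t$ and $\mathsf a_i,\mathsf b_i$ for $1\leq i\leq\nu$, and put $\mathsf q_j=\mathsf u\mathsf v^j\mathsf u$. Define a monoid $\mathcal P$ on these letters as follows. Letters from different sets among $\{\mathsf t\},\{\mathsf a_1,\mathsf b_1\},\ldots,\{\mathsf a_\nu,\mathsf b_\nu\}$ commute. An instruction (a) contributes the relation $\mathsf q_j=\mathsf q_{j'}\mathsf t\mathsf a_i$. An instruction (b) contributes $\mathsf q_j\mathsf a_i=\mathsf q_{j'}\mathsf t$ and $\mathsf q_j\mathsf b_i=\mathsf q_{j''}\mathsf t\mathsf b_i$.

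A word obtained from $\mathsf q_j\mathsf t^n\prod_i\mathsf a_i^{n_i}\mathsf b_i$ by commutations \emph{encodes} the configuration $(j;n_1,\ldots,n_\nu)$ at time $n$. In such a word, a side of an instruction relation can occur only as a prefix. Applying the relation replaces the configuration by its successor at time $n+1$, or by a predecessor at time $n-1$.

Let $w_0=\mathsf q_0\mathsf b_1\cdots\mathsf b_\nu$. Running the machine gives $w_0=w_1\mathsf t^\omega$ in $\mathcal P$, for some word $w_1$. Since the machine is deterministic, every word equal to $w_0$ encodes, at some time $n\in[0,\omega]$, a configuration which reaches the final one in exactly $\omega-n$ steps. The counters of that configuration are at most $2\omega$. Counting subwords up to commutation, $w_0$ has $O(\mu\omega^{\nu+1})$ two-sided divisors in $\mathcal P$. The element $w_0\mathsf t$ is not among them, since an encoding word containing $w_0\mathsf t$ encodes the initial configuration at a positive time.

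Let $R$ be the quotient of $\FF_2[\mathcal P]$ by the ideal spanned by the non-divisors of $w_0$. Then $\log|R|=O(\mu\omega^{\nu+1})$, and in $R$ we have $w_0\neq0$ and $w_0\mathsf t=0$. Let $\mathcal A$ be the free $\FF_2$-algebra on our letters. Let $I$ be the ideal generated by $w_0\mathsf t$ and the differences of the two sides of each relation of $\mathcal P$. There is a chain $Y$ of length $O(\mu)$ containing $w_0$ and these generators of $I$. Put $\Delta=E_5(R)$ and $T=\{E_{ij}(y):y\in Y\}$. This is a seed, and it satisfies the two upper bounds.

By Lemma \ref{ChainLem}, for large $C$ a local embedding $B_T(C)\to Q$ induces a homomorphism $\psi:\St_5(\mathcal A/I)\to Q$ with $w_0\notin I_\psi$. We claim that $1,\mathsf t,\ldots,\mathsf t^\omega$ are linearly independent modulo $I_\psi$. Otherwise $\mathsf t^n+\mathsf t^{n+1}p(\mathsf t)\in I_\psi$ for some $n\leq\omega$ and some polynomial $p$. Multiplying on the left by $w_1\mathsf t^{\omega-n}$ shows that $I_\psi$ contains $w_0+w_0\mathsf tp(\mathsf t)=w_0$, a contradiction. Hence $|Q|\geq2^{\omega+1}$.
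\end{proof}

\begin{lem}\label{SearchLem}
Let $\Gamma$ be a LEF group with finite generating set $X$. There are machines $\mathcal M_n$, with a fixed number of counters and $2^{O_X(n)}$ states, whose running times lie between $\LL_\Gamma^X(n)$ and a fixed iterated exponential of $n+\LL_\Gamma^X(n)$.
\end{lem}

\begin{proof}
The partial multiplication table of $B_X(n)$ is described by $2^{O_X(n)}$ bits. The machine loads this description into a counter by repeated doubling, using a bounded number of states per bit. It then runs a fixed program. For $q=1,2,\ldots$, the program examines every multiplication table on $q$ elements and every map from the ball to those elements, until it finds a group and a local embedding. It stops at $q=\LL_\Gamma^X(n)$, and the bounds follow from the first simulation above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FastThm}]
(i) Let $C,\nu$ witness that $\Theta$ is timed, and let $n_k=\lfloor m_k/(20C)\rfloor$. At each large level $k$ take two wreath factors with distinct offsets, and no central factors. The first is the detecting factor with $h=0$. It detects a polynomial of degree $40m_k$, so the family is admissible with $u_0=1$. The second uses the seed given by Proposition \ref{MachineProp} for the $n_k$th machine, with $|T|\leq|V|<2|T|$. That machine has at most $2^{m_k/20}$ states, so (\ref{VEqn}) holds.

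Let $\Gamma$ be the diagonal product. By Lemma \ref{ShortLem} and Proposition \ref{MachineProp}, $\LL_\Gamma^S(C'm_k)\geq2^{\Theta(n_k)}$ for a constant $C'$. By Theorem \ref{ExactThm} (i) and (\ref{OrderEqn}), for large $k$,
\[ \log\RR_\Gamma^S(m_k)\leq\log q_k\leq2^{m_k}\Theta(m_k)^{\nu+1}\leq\Theta(C''m_k). \]
The last inequality uses $\Theta\succeq\exp$ and $\Theta^2\preceq\Theta$. Thus $2^\Theta\preceq\LL_\Gamma\preceq\RR_\Gamma\preceq2^\Theta$.

(ii) Iterating $2^F\preceq F$ shows that $F\succeq\exp$, that $F^2\preceq F$, and that every fixed iterated exponential of $F$ is equivalent to $F$. If $F$ is timed, then (i) realizes $2^F\approx F$. Conversely, if $F\approx\LL_\Gamma$, then the machines $\mathcal M_{Cn}$ of Lemma \ref{SearchLem}, for suitable $C$, show that $F$ is timed.

(iii) Lemma \ref{SearchLem} and the reduction to two counters give $\LL_\Gamma(n)\preceq\BB(2^n)$. The function $F(n)=\BB(2^n)$ is timed by definition. Given a halting two-counter machine, we may record its running time in a third counter and then perform that many doublings. Reducing to two counters again shows that $2^{\BB(\mu)}\leq\BB(C\mu)$ for an absolute constant $C$. So $2^F\preceq F$, and (ii) applies.
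\end{proof}

\end{document}
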